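\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathfrak G}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\WW}{\mathcal W}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Fr}{Fr}

\title{The isomorphism problem for complete Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study abstract isomorphisms between the complete Kac--Moody groups of indefinite type constructed by Mathieu and Rousseau. Over arbitrary fields, every such isomorphism induces an isomorphism of buildings. Over infinite fields it is standard, up to the kernel of the action on the building. In characteristic 0 the group therefore determines the field and the generalized Cartan matrix.

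Over a finite field the matrix is determined if the characteristic is large. In general it is not: over each finite field, infinitely many matrices give rise to the same simple group. Over $\FF_2$, the group of type-preserving automorphisms of the trivalent tree occurs in this way.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Borel and Tits \cite{BT73}, an abstract isomorphism between isotropic simple algebraic groups over infinite fields comes essentially from a field isomorphism and an isogeny. A generalized Cartan matrix $A$ and a field $k$ give rise to two infinite-dimensional analogues of a Chevalley group. The first is the minimal Kac--Moody group of Tits, which acts on a twin building. Its isomorphisms were described by Caprace--M\"uhlherr \cite{CM05} and Caprace \cite{Cap}. Hainke \cite{Hai} treated the 2-spherical almost split forms in characteristic 0.

The second is the complete, or maximal, group $\GG_A(k)$ of Mathieu \cite{Mat} and Rousseau \cite{Rou}, which contains subgroups for the imaginary roots as well. It acts on a single building $\Delta$. Let $K$ be the kernel of this action and put $\overline G_A(k):=\GG_A(k)/K$. By a \textbf{complete Kac--Moody group} of type $A$ over $k$ we mean a quotient of $\GG_A(k)$ by a normal subgroup contained in $K$. This includes both $\GG_A(k)$ and $\overline G_A(k)$. \emph{Throughout, generalized Cartan matrices are indecomposable and of indefinite type.} For finite $k$, the group $\overline G_A(k)$ is then locally compact and abstractly simple \cite{Mar14}.

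The results on minimal groups do not apply to complete ones. There is no twinning, and there is no evident reason for an isomorphism to respect the minimal subgroup or the topology. Marquis showed that isomorphic minimal groups can have non-isomorphic completions \cite[Theorem E]{Mar14}, and he expects that $A$ can always be recovered from the complete group \cite[Introduction]{Mar19}. The closest earlier result that we know of is his \cite[Proposition H]{Mar19}. It concerns topological isomorphisms between the groups $\overline G_A(k)$ for finite $k$, under additional hypotheses which include a lower bound on the characteristic.

Our main result needs no hypothesis on the fields and no continuity. We write $x_{\pm i}\colon k\to U_{\pm\alpha_i}$ for the parametrizations of the simple root groups and their opposites, and $B$ for the standard Borel subgroup.

\begin{theorem}\label{main}
Let $G,G'$ be complete Kac--Moody groups of types $A=(a_{ij})$, $A'=(a'_{ij})$ over fields $k,k'$, and let $\varphi\colon G\to G'$ be an abstract isomorphism. After composing $\varphi$ with an inner automorphism and reindexing $A'$, the following hold.
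\begin{enumerate}[(a)]
\item We have $\varphi(B)=B'$. Thus $\varphi$ induces an isomorphism of the buildings and an isomorphism $\overline\varphi\colon\overline G_A(k)\to\overline G_{A'}(k')$.
\item There are field isomorphisms $\zeta_i\colon k\to k'$ such that
$$\zeta_j(t)^{a_{ij}}=\zeta_i(t)^{a'_{ij}}\qquad\text{for all $i,j$ and all } t\in k^\times.$$
\item If $k$ is infinite, then $\overline\varphi$ is \textbf{standard}: there are $c_i\in k'^\times$ with
$$\overline\varphi(x_{\pm i}(t))=x'_{\pm i}(c_i^{\pm1}\zeta_i(t)).$$
Together with (a), these formulas determine $\overline\varphi$.
\end{enumerate}
\end{theorem}

By (a), for finite fields every abstract isomorphism $\overline G_A(k)\to\overline G_{A'}(k')$ is a homeomorphism.

\begin{corollary}\label{cor}
In Theorem \ref{main} we have $A=A'$, and all $\zeta_i$ coincide, in each of the following cases:
\begin{enumerate}[(i)]
\item $k$ has characteristic $0$, or $k$ is imperfect;
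\item $k$ is infinite and its characteristic divides no non-zero $a_{ij}$ with $i\ne j$;
\item $k$ is finite and its characteristic exceeds all $|a_{ij}|$ and $|a'_{ij}|$ with $i\neq j$.
\end{enumerate}
For every infinite $k$ of characteristic $p$ there are integers $r_i$ with $a'_{ij}=p^{r_j-r_i}a_{ij}$. In cases (i) and (ii),
$$\Out(\overline G_A(k))\cong (D/\overline T)\rtimes(\Aut(k)\times\Aut(A)),$$
where $D$ is the group of diagonal automorphisms and $\overline T$ is the image of the standard torus.
\end{corollary}

The bound in (iii) cannot be dropped. Over a finite field, the complete group can be so large that its action on the building forgets the matrix.

\begin{theorem}\label{trees}
Let $q$ be a prime power and let $A_m=\left(\begin{smallmatrix}2&-m\\-m&2\end{smallmatrix}\right)$, where
$$m\equiv1-q \pmod{q^2}\qquad\text{and}\qquad m>2q(q-1)+2.$$
Up to isomorphism of topological groups, $\overline G_{A_m}(\FF_q)$ depends only on $q$ and on $m$ modulo $q-1$. For $m=7,11,15,\dots$, the group $\overline G_{A_m}(\FF_2)$ is the group of all type-preserving automorphisms of the trivalent tree.
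\end{theorem}

So Marquis's expectation fails for the simple groups $\overline G_A(k)$ over every finite field. We do not decide whether the groups $\GG_{A_m}(\FF_q)$ themselves are isomorphic. Nor do we decide which twists $p^{r_j-r_i}a_{ij}$ actually occur over perfect fields.

The last step in the proof of Theorem \ref{main} uses an idea from \cite{Hai}, which has its origin in \cite{CM05,Cap}. Having shown that certain subgroups have bounded image, one transports a regular diagonalizable subgroup through $\varphi$ and recognizes the root groups by the action of this subgroup. In \cite{Hai} boundedness comes from copies of $\SL_2(\mathbb Q)$. Here it comes from the divisibility of the pro-unipotent radical of $B$ and a ping-pong argument, and this works in every characteristic.

Section 2 collects the facts on complete Kac--Moody groups that we use. Section 3 contains the criteria for boundedness. Theorem \ref{trees} is proved in Section 4, and Theorem \ref{main} and its corollary in Section 5.

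\section{Complete Kac--Moody groups}

\subsection{Roots}
Let $I$ be the finite index set of $A$. Let $Q=\bigoplus\ZZ\alpha_i$ and $Q^\vee=\bigoplus\ZZ\alpha_i^\vee$, paired by $\alpha_j(\alpha_i^\vee)=a_{ij}$, and let $W=\langle s_i\rangle$ be the Weyl group. Roots may be real or imaginary. The group $W$ is infinite and irreducible, and it is not affine unless $|I|=2$. By \cite[Theorem 4.3]{Kac} there is $\lambda_0\in\sum\ZZ_{>0}\alpha_i^\vee$ with $\alpha_j(\lambda_0)<0$ for all $j$.

\begin{lemma}\label{roots}
Let $\beta$ be a positive root.
\begin{enumerate}[(a)]
\item $\beta$ does not vanish on $Q^\vee$, and $W\beta$ contains positive roots of arbitrarily large height.
\item If $\beta\ne\alpha_i$, there is $\mu\in Q^\vee$ with $\alpha_i(\mu)=0\neq\beta(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\beta(\lambda_0)<0$, some $\beta(\alpha_i^\vee)$ is negative. Then $s_i\beta$ is higher than $\beta$, and (a) follows by iteration.

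For (b), write $\beta=b\alpha_i+\gamma$, where $\gamma\neq0$ does not involve $\alpha_i$. If (b) fails, then $\gamma$ agrees on $Q^\vee$ with $c\alpha_i$ for some rational $c$. Evaluating at $\lambda_0$ gives $c>0$, while evaluating at $\alpha_i^\vee$ gives $c\le0$.
\end{proof}

\subsection{The groups}
We use the simply connected root datum. The following facts can be found in \cite[\S\S2, 3, 6]{Rou} and \cite[Chapters 7, 8]{MarB}. Let $\lieg_\ZZ$ be the usual $\ZZ$-form of the Kac--Moody algebra, with generators $e_i,f_i$. Enumerate the positive roots as $\beta_1,\beta_2,\dots$ by non-decreasing height.

\begin{enumerate}[(G1)]
\item $\GG_A(k)$ has a BN-pair with $B=T\ltimes U$, $T=Q^\vee\otimes k^\times$ and $N/T=W$. For $w\in W$ we have $U\cap wBw^{-1}\le wUw^{-1}$. The real root groups generate the minimal Kac--Moody group, which is also generated by the $U_{\pm\alpha_i}$ and is transitive on $\GG_A(k)/B$.
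\item There are normal subgroups $U=U_1\geq U_2\geq\cdots$ of $B$ with $U=\varprojlim U/U_n$. The quotient $U_n/U_{n+1}\cong(\lieg_\ZZ)_{\beta_n}\otimes k$ is central in $U/U_{n+1}$, and $T$ acts on it through $\beta_n$. The $U_n$ form a basis of identity neighbourhoods for a group topology on $\GG_A(k)$.
\item The positive multiples of a positive root $\beta$ define a subgroup $U_{(\beta)}$, which is the root group $U_\beta$ if $\beta$ is real. We have $U_n=U_{(\beta_n)}U_{n+1}$, and $wU_{(\beta)}w^{-1}=U_{(w\beta)}$ whenever $w\beta>0$.
\item For spherical $J\subseteq I$, the parabolic subgroup $P_J$ has a Levi decomposition $L_J\ltimes U^J$. The residue $P_J/B$ is the building of a split adjoint $k$-group. The group $P_J$ acts on it through the $k$-points of that group, $U^J$ acts trivially, and $U$ acts as the unipotent radical of a Borel subgroup. In particular $U=U_{\alpha_i}\ltimes U^i$.
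\end{enumerate}

Put $n_i(t):=x_i(t)x_{-i}(-t^{-1})x_i(t)$ and $n_i:=n_i(1)$, so that $\alpha_i^\vee(t)=n_i(t)n_i^{-1}$. We identify the panel $\Pi_i:=P_i/B$ with $k\cup\{\infty\}$ by $B\mapsto\infty$ and $x_i(t)n_iB\mapsto t$.

An element $b=\tau u\in TU$ acts on $\Pi_i$ as an affine map with slope $\chi_i(b):=\alpha_i(\tau)$. The group $Z:=T\cap\bigcap_i\ker\chi_i$ is central in $\GG_A(k)$, and
$$B^0:=\bigcap_i\ker\chi_i=ZU .$$
Hence $K=Z\times(K\cap U)$. It follows that the image of $B$ in $\overline G_A(k)$ is $\overline B=\overline T\ltimes\overline U$, with $\overline U=\bigcap\ker\chi_i$. Since $K$ is closed, $\overline U=\varprojlim\overline U/\overline U_n$. In a general complete Kac--Moody group we denote the images of $B$, $U$, $U_n,\dots$ by the same letters.

\subsection{The building}
Let $G$ be a complete Kac--Moody group, let $\Delta=G/B$, and let $\Sigma$ be the standard apartment. We refer to \cite{AB} for buildings. For a chamber $d=gB$ put $B_d:=gBg^{-1}$ and $B^0_d:=gB^0g^{-1}$. The Bruhat decomposition and (G1) give, for any two chambers $d,e$,
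\begin{equation}\label{two}
B_d^0\cap B_e\le B_e^0\qquad\text{and}\qquad B=U\cdot(B\cap B_d).
\end{equation}

\begin{lemma}\label{projection}
If $R$ is a spherical residue which is not a chamber, then there is $g\in G$ such that $\proj_R(gR)$ is a proper subresidue of $R$.
\end{lemma}

\begin{proof}
We may assume that $R$ meets $\Sigma$. For $w\in W$, the walls of $\Sigma$ which cross the residue $\proj_R(wR)$ are those which cross both $R$ and $wR$. If $\proj_R(wR)=R$ for all $w$, the reflections in the walls of $R$ generate a non-trivial finite normal parabolic subgroup of $W$. This is impossible, as $W$ is infinite and irreducible.
\end{proof}

Let $X$ be the CAT(0) realization of $\Delta$. A subgroup of $G$ is \textbf{bounded} if it has bounded orbits in $X$, or equivalently if it stabilizes a spherical residue. The translation length $|g|=\inf_xd(x,gx)$ satisfies $|g^n|=n|g|$. By \cite{Bri}, the infimum is attained, and the non-zero translation lengths are bounded away from 0.

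\section{Bounded subgroups}

\subsection{Divisibility}
Divisibility is a familiar source of fixed points; compare \cite{Cap}.

\begin{lemma}\label{elliptic}
Let $\varphi\colon G\to G'$ be a homomorphism of complete Kac--Moody groups. Then every element of $\varphi(U)$ fixes a point of $X'$.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime which is invertible in $k$. By (G2), the groups $U/U_n$ in $\GG_A(k)$ are nilpotent and uniquely $\ell$-divisible. So every $u\in U$ is an $\ell^r$-th power for every $r$. This forces $|\varphi(u)|=0$.
\end{proof}

\subsection{Ping-pong}
We need a contracting line in $X$. By Caprace--Fujiwara \cite[\S\S4--5]{CF}, if $W$ is irreducible, infinite and non-affine, then some element of $W$ has an axis in $\Sigma$ which is contracting in $X$. If $|I|=2$, then $X$ is a tree and this is trivial.

Thus there are a geodesic line $\sigma\colon\RR\to X$ in $\Sigma$ and an element $h\in N$ which translates $\sigma$ in the positive direction. Moreover, if $\sigma(\pi(x))$ denotes the projection of $x$ to $\sigma$, there is $C>0$ with the following property (see \cite[\S3]{BF}).

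\begin{itemize}
\item[$(*)$] If $|\pi(x)-\pi(y)|\ge C$, then $[x,y]$ passes within $C$ of $\sigma(t)$ for each $t$ between $\pi(x)$ and $\pi(y)$.
\end{itemize}

The map $\pi$ is 1-Lipschitz. Put $o:=\sigma(0)$. The next proof is related to the flipping lemma of Caprace--Sageev \cite{CS} and to the extension lemma of Yang \cite{Yang}.

\begin{proposition}\label{pingpong}
There are a finite set $F\subseteq G$ and a constant $C_0$ such that for each $g\in G$ with $d(o,go)>C_0$ there is $f\in F$ with $|fgf^{-1}g|>0$.
\end{proposition}

\begin{proof}
Choose a wall which $\sigma$ crosses. Let $a$ be a non-trivial element of the root group fixing the half of $\Sigma$ on the negative side. It fixes the negative ray of $\sigma$ from the crossing point and moves the positive ray out of $\Sigma$. Hence $a\sigma(+\infty)\notin\{\sigma(\pm\infty)\}$. In the same way we find $b$ with $b\sigma(-\infty)\notin\{\sigma(\pm\infty)\}$. Put $\Omega_R^\pm:=\{x:\pm\pi(x)\geq R\}$.

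\emph{Claim 1. There is $R_0$ such that $|\pi|\le R_0$ on $a\Omega_R^+$ and on $b\Omega_R^-$ for all large $R$.}

The function $|\pi|$ is bounded on the ray $a\sigma([0,\infty))$, since otherwise $(*)$ would make this ray asymptotic to an end of $\sigma$. Let $R_1$ be a bound, and let $z\in a\Omega_R^+$. By $(*)$ for the line $a\sigma$, there is $y\in[ao,z]$ within $C$ of $a\sigma(R)$. Thus $|\pi(y)|\le R_1+C$.

Suppose that $|\pi(z)|\geq R_1+2C$. By $(*)$, the segment $[y,z]$ contains a point $y'$ within $C$ of one of the points $\sigma(\pm(R_1+C))$. Then
$$R-C\le d(ao,y)\le d(ao,y')\le d(ao,o)+R_1+2C,$$
which is false for large $R$. The same argument applies to $b$, and the claim follows.

Fix such an $R$ with $R\geq R_0+C$, and put
$$\Omega_1:=\Omega^+_R,\qquad\Omega_2:=\Omega_R^-,\qquad\Omega_3:=a\Omega_R^+.$$
By $(*)$, a geodesic joining two different $\Omega_i$ passes within $C_1:=R+C$ of $o$.

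\emph{Claim 2. If $d(o,go)>4C_1$, then $g\Omega_i\cap\Omega_i=\emptyset$ for some $i$.}

Otherwise choose $y_i\in\Omega_i\cap g\Omega_i$ for $i=1,2,3$. Each segment $[y_i,y_j]$ with $i\ne j$ passes within $C_1$ of both $o$ and $go$. Put $\delta_i:=d(y_i,o)-d(y_i,go)$. Then one of $\delta_i,\delta_j$ is at least $d(o,go)-4C_1>0$, and the other is at most $4C_1-d(o,go)<0$. But three numbers cannot have pairwise opposite signs.

\emph{Claim 3. For each $i$ there is $\theta_i\in G$ with $d(\theta_i(X\setminus\Omega_i),X\setminus\Omega_i)\geq1$.}

For large $n$, the element $h^{-n}$ maps $X\setminus\Omega_1$ into $\Omega_R^-$. By Claim 1, $\theta_1:=h^nbh^{-n}$ therefore maps $X\setminus\Omega_1$ into $\Omega^+_{R+1}$ for large $n$. Likewise we take $\theta_2:=h^{-n}ah^n$ and $\theta_3:=a\theta_1a^{-1}$.

Now let $F:=\{\theta_1,\theta_2,\theta_3\}$ and $C_0:=4C_1$. Given $g$, choose $\Omega=\Omega_i$ as in Claim 2, and put $f:=\theta_i$ and $\gamma:=fgf^{-1}g$. We have $g\Omega\subseteq X\setminus\Omega\subseteq f\Omega$, so
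$$\gamma\Omega\subseteq fg\Omega\subseteq f(X\setminus\Omega).$$
Thus $\gamma\Omega$ is at distance at least 1 from $X\setminus\Omega$. By induction, $\gamma^n\Omega$ is at distance at least $n$ from $X\setminus\Omega$. Hence $|\gamma|\geq1$.
\end{proof}

\subsection{Open subgroups}
The following argument uses an idea from the study of open subgroups by Caprace--Marquis \cite{CMa}.

\begin{lemma}\label{open}
Let $O\le G$ be a subgroup containing some $U_n$. If every element of $[O,O]$ fixes a point of $X$, then $O$ is bounded.
\end{lemma}

\begin{proof}
Suppose that $O$ contains $g=bwb'$ with $b,b'\in B$. Since $U_n$ is normal in $B$, the group $O_1:=b^{-1}Ob$ contains $U_n$ and $wU_nw^{-1}$.

There are $l(w)$ positive real roots $\gamma$ with $w^{-1}\gamma<0$. For all but at most $2n$ of them, $U_\gamma$ and $U_{-w^{-1}\gamma}$ both lie in $U_n$. For such $\gamma$, the group $O_1$ contains $U_\gamma$ and $U_{-\gamma}$, and hence a lift of the reflection $s_\gamma$.

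The size of a family of pairwise crossing walls in $\Sigma$ is bounded \cite{NR}. So if $l(w)$ is large, two of these reflections generate an infinite dihedral group. The commutator of their lifts then has unbounded orbits in $\Sigma$, contrary to the hypothesis. Therefore $l(w)$ is bounded.
\end{proof}

\section{Groups of rank two over finite fields}

In this section we prove Theorem \ref{trees}. Let $k=\FF_q$ have characteristic $p$, and let $A=A_m$ be as in that theorem. For $a\in I=\{1,2\}$, let $\bar a$ denote the other index.

We need some more facts from \cite[\S\S2--3]{Rou}. The group $U$ consists of the $k$-points of a group scheme, on which the torus $\Hom(Q,\mathbf G_m)$ acts. The decomposition $U=U_{\alpha_a}\ltimes U^a$ and the action of $\SL_2$ on $U^a$ are defined over every commutative $k$-algebra. On the Lie algebra, $x_a(t)$ acts as $\sum_jt^jE_a^{(j)}$, where $E_a^{(j)}:=(\ad e_a)^j/j!$. Finally, each $v\in\lieg_\ZZ$ of positive weight $\mu$ has a \textbf{twisted exponential} $\lambda\mapsto[\exp](\lambda v)$. This is a morphism from the affine line to $U$ which sends $0$ to $1$, has derivative $v$ there, and is equivariant when $\lambda$ is given the weight $\mu$.

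\subsection{Coordinates on the tree}
Put $g_a(t):=x_a(t)n_a$. Each chamber other than $B$ is uniquely of the form
$$g_a(t_1)g_{\bar a}(t_2)g_a(t_3)\cdots B,$$
with $l\geq1$ factors. We denote it by the word $(a;t_1,\dots,t_l)$. The set of words does not depend on $m$.

Let $u=x_a(s)u_0$ with $u_0\in U^a$. Then $u\,g_a(t)=g_a(t+s)\cdot g_a(t)^{-1}u_0g_a(t)$. Hence $u$ acts on words beginning with $a$ by
$$t_l\longmapsto t_l+F^a_l(u;t_1,\dots,t_{l-1}),$$
where
\begin{equation}\label{rec}
F_1^a(u)=s,\qquad F_l^a(u;t_1,\dots,t_{l-1})=F^{\bar a}_{l-1}\bigl(g_a(t_1)^{-1}u_0g_a(t_1);t_2,\dots,t_{l-1}\bigr).
\end{equation}

Let $\WW$ be the group of all permutations of this triangular form, with arbitrary functions $F_l^a$. It is a product of two infinitely iterated wreath products of $(k,+)$, and so is a pro-$p$ group. The maps
$$\varepsilon_l^a:=\sum_{t\in k^{l-1}}F_l^a(\,\cdot\,;t)\colon\WW\to k$$
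are homomorphisms. Those with $l\le n$ give the abelianization of the finite group which $\WW$ induces on words of length at most $n$.

Define $y_0=0$, $y_1=1$ and $y_{l+1}=my_l-y_{l-1}$. The real roots
$$\gamma_l^a:=y_l\alpha_a+y_{l-1}\alpha_{\bar a}$$
satisfy $\gamma_1^a=\alpha_a$ and $\gamma_{l+1}^a=s_a\gamma_l^{\bar a}$.

Let $v\in\lieg_\ZZ$ have positive weight $\mu$. The recursion \eqref{rec} is valid over any $k$-algebra and is compatible with the torus. So $F_l^a([\exp](\lambda v);t)$ is a polynomial in $\lambda$ and the $t_j$, and each monomial $\lambda^s\prod t_j^{d_j}$ occurring in it satisfies
\begin{equation}\label{weight}
s\ge1,\qquad s\mu+\sum_{j<l}d_j\gamma_j^a=\gamma_l^a.
\end{equation}

Let $\Lambda_l^a(v)$ be the sum over $t\in k^{l-1}$ of the coefficient of $\lambda$ in this polynomial. Applying \eqref{rec} over the dual numbers, we see that $\Lambda_l^a$ is linear in $v$ and that $\Lambda_1^a(v)$ is the coefficient of $e_a$ in $v$. Moreover, if $v$ has no $e_a$-component, then
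\begin{equation}\label{lin}
\Lambda_{l+1}^a(v)=\Lambda_l^{\bar a}\Bigl(\sum_{t\in k}\Ad(g_a(t))^{-1}v\Bigr).
\end{equation}

\subsection{Test vectors}
Put $r_1:=q(q-1)$ and $r_l:=q-1$ for $l\geq2$. Define
$$z_0=0,\quad z_1=1,\quad z_{l+1}=mz_l-z_{l-1}-r_l,\qquad L_l:=mz_l-2z_{l-1}.$$
We have $y_l-z_l=\sum_{j=1}^{l-1}r_jy_{l-j}$ and $y_{l+1}\geq(m-1)y_l$. Hence $0\le y_l-z_l\le r_1y_l/(m-2)$. As $m-2>2r_1$, this gives
\begin{equation}\label{size}
z_l>y_l/2\geq y_{l-1}\qquad(l\geq1).
\end{equation}
In particular $L_l\geq m$.

Modulo $q$ we have $z_1\equiv z_2\equiv1$. By induction, $z_l\equiv1$ and $L_l\equiv-1$ for all $l\geq2$. Also $L_1=m\equiv1+q(q-1)\pmod{q^2}$. Lucas's theorem now yields
\begin{equation}\label{binom}
\binom{L_l}{r_l}\not\equiv0\pmod p\qquad(l\ge1).
\end{equation}

Define elements of $\lieg_\ZZ$ by
$$v_1^a:=e_a,\qquad v_{l+1}^a:=E_a^{(L_l-r_l)}v_l^{\bar a}.$$
Then $v_l^a$ has weight $\mu_l^a=z_l\alpha_a+z_{l-1}\alpha_{\bar a}$, and $\mu_l^{\bar a}(\alpha_a^\vee)=-L_l$.

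\begin{lemma}\label{lowest}
For all $l\ge 1$ and $a\in I$ we have $[f_a,v_l^{\bar a}]=0$.
\end{lemma}

\begin{proof}
The case $l=1$ is a defining relation. As $r_l\le m-3$, it suffices to prove the following statement for all $l\geq1$:
\begin{center}
$(\mathrm S_l)$\quad for $a\in I$ and $0\le s\le m-2$, the operator $\ad f_{\bar a}$ kills $E_a^{(L_l-s)}v_l^{\bar a}$.
\end{center}
We compute in characteristic 0. The operators $\ad f_{\bar a}$ and $\ad e_a$ commute, so we must show that $E_a^{(L_l-s)}$ kills $w:=[f_{\bar a},v_l^{\bar a}]$.

For $l=1$, the vector $w$ lies in the Cartan subalgebra and $L_1-s\geq2$, so this is clear.

Let $l\geq2$. By induction $v_{l-1}^a$ is killed by $\ad f_{\bar a}$, so $w$ is a multiple of $E_{\bar a}^{(L_{l-1}-r_{l-1}-1)}v_{l-1}^a$. By $(\mathrm S_{l-1})$, it is killed by $\ad f_a$. Its weight takes the value $-(L_l-m)$ on $\alpha_a^\vee$. Hence $E_a^{(j)}w=0$ for all $j>L_l-m$, which includes $j=L_l-s$.
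\end{proof}

\begin{proposition}\label{onto}
The image of $U$ in $\WW$ is all of $\WW$.
\end{proposition}

\begin{proof}
We first show that $\Lambda_l^a(v_l^a)\neq0$ for all $l$ and $a$. This is clear for $l=1$.

Write $v=v_l^{\bar a}$, $L=L_l$ and $r=r_l$. By Lemma \ref{lowest}, $v$ is a lowest weight vector of weight $-L$ for the copy of $\SL_2$ attached to $a$. So $n_a^{-1}$ maps $E_a^{(L-j)}v$ to $\pm E_a^{(j)}v$, and
$$\Ad(g_a(t))^{-1}v_{l+1}^a=\sum_{j=0}^r\pm t^j\binom{L-r+j}{j}E_a^{(r-j)}v .$$
The sum $\sum_{t\in k}t^j$ equals $-1$ if $j$ is a positive multiple of $q-1$, and equals 0 otherwise.

If $l\geq2$, then $r=q-1$, and only the term $j=r$ survives summation over $t$. If $l=1$, only the term $j=r$ is seen by $\Lambda_1^{\bar a}$, and $r$ is a positive multiple of $q-1$. In both cases \eqref{lin} gives
$$\Lambda_{l+1}^a(v_{l+1}^a)=\pm\binom{L}{r}\Lambda_l^{\bar a}(v_l^{\bar a}).$$
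This is non-zero by \eqref{binom} and induction.

Now let $u=[\exp](\lambda v_l^a)$ with $\lambda\in k$, and compare the coefficients of $\alpha_a$ in \eqref{weight}. By \eqref{size} we have $z_l>y_{l-1}$. Hence $\varepsilon_{l'}^{a'}(u)=0$ if $l'<l$, and also if $l'=l$ and $a'\neq a$. We also have $2z_l>y_l$, so $F_l^a(u;t)$ is linear in $\lambda$. Thus
$$\varepsilon_l^a(u)=\lambda\,\Lambda_l^a(v_l^a),$$
which takes every value in $k$.

It follows that $(\varepsilon_l^a)_{l\le n,\,a\in I}$ maps $U$ onto $k^{2n}$ for every $n$. A subgroup of a finite $p$-group which maps onto the abelianization is the whole group. So the image of $U$ is dense in $\WW$, and it is closed since $U$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
The group $\overline G_{A}(k)$ is a permutation group on the set of words, with the topology of pointwise convergence. By Proposition \ref{onto} it is generated by $\WW$, $T$, $n_1$ and $n_2$.

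An element $\tau\in T$ multiplies the letter $t_l$ of a word beginning with $a$ by $\gamma_l^a(\tau)$. The integers $\gamma_l^a(\alpha_i^\vee)$ are integral polynomials in $m$. So the action of $T$ depends only on $m$ modulo $q-1$.

Let $\omega$ be a word which does not begin with $a$, possibly empty. Computing in $\SL_2(k)$, we find that $n_a$ acts by
$$\omega\mapsto g_a(0)\omega,\qquad g_a(0)\omega\mapsto\alpha_a^\vee(-1)\omega,\qquad g_a(t)\omega\mapsto g_a(-t^{-1})\,\tau_t\,x_a(t')\,\omega\quad(t\neq0).$$
Here $\tau_t\in\alpha_a^\vee(k^\times)$ and $t'\in k$ do not depend on $m$. Let $\nu_a$ be the permutation defined by the same formulas with $x_a(t')$ omitted. Then $\nu_a^{-1}n_a\in\WW$, and $\nu_a$ depends only on $m$ modulo $q-1$. Hence the same is true of $\overline G_A(k)=\langle\WW,T,\nu_1,\nu_2\rangle$.

If $q=2$, then $\WW$ is the full stabilizer of an edge in the group of type-preserving automorphisms of the trivalent tree. Since $\overline G_A(k)$ is transitive on edges, the last assertion follows.
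\end{proof}

\section{The isomorphism problem}

\subsection{Preparatory lemmas}
The first lemma says that over an infinite field the torus is regular enough to single out the simple root groups. Put $S_i:=\overline T\cap\ker\chi_i$.

\begin{lemma}\label{torus}
Let $k$ be infinite.
\begin{enumerate}[(a)]
\item Every complement of $\overline U$ in $\overline B$ is conjugate to $\overline T$ under $\overline U$, and $N_{\overline B}(\overline T)=\overline T$.
\item The centralizer of $S_i$ in $\overline U$ is $U_{\alpha_i}$. Its centralizer in $n_i\overline Un_i^{-1}$ is $U_{-\alpha_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $M_n:=\overline U_n/\overline U_{n+1}$ is the quotient of $(\lieg_\ZZ)_{\beta_n}\otimes k$ by a $T$-invariant additive subgroup. By Lemma \ref{roots}(a) there is $\mu\in Q^\vee$ with $d:=\beta_n(\mu)>0$. The subring $k_0\subseteq k$ generated by the $d$-th powers is a field, because $x^{-1}=x^{d-1}(x^{-1})^d$. So $M_n$ is a vector space over $k_0$, on which $\mu(t)$ acts as the scalar $t^d$.

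Choose $t$ with $t^d\neq1$. Then $\mu(t)-1$ is bijective on $M_n$. As $\overline T$ is abelian, this implies $H^0(\overline T,M_n)=H^1(\overline T,M_n)=0$.

Consequently a complement contained in $\overline T\,\overline U_n$ can be conjugated into $\overline T\,\overline U_{n+1}$ by an element of $\overline U_n$. The product of the successive conjugating elements converges in $\overline U$. This proves the first part of (a). The second part follows from the vanishing of $H^0$.

For (b), enumerate the roots so that $\beta_1=\alpha_i$. Then $\overline U=U_{\alpha_i}\ltimes\overline U_2$. For $n\ge2$, Lemma \ref{roots}(b) allows us to choose $\mu$ with $\mu(k^\times)\subseteq S_i$. So $S_i$ centralizes no non-trivial element of $\overline U_2$, while it centralizes $U_{\alpha_i}$. Conjugation by $n_i$, which centralizes $S_i$, gives the last assertion.
\end{proof}

Lemmas of the following kind also appear in \cite{Cap}.

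\begin{lemma}\label{frob}
Let $k$ be an infinite field of characteristic exponent $p$, and let $\zeta\in\Aut(k)$. Suppose that $\zeta(t)^a=t^{a'}$ for all $t\in k$, where $a,a'$ are positive integers. Then $\zeta=\Fr^r$ and $a'=p^ra$ for some $r\in\ZZ$, where $\Fr(t)=t^p$.
\end{lemma}

\begin{proof}
Let $Y$ be the Zariski closure of the graph of $\zeta$, taken over an algebraic closure of $k$. It is an infinite closed additive subgroup of the plane, contained in the curve $y^a=x^{a'}$. So $Y$ is smooth and is a union of irreducible components of this curve.

These components all pass through the origin, so $Y$ is irreducible. As $(1,1)\in Y$, it is the curve $y^u=x^v$, where $u/v=a/a'$ in lowest terms. Smoothness at the origin gives $u=1$ or $v=1$. Since $Y$ is an additive group, the other exponent is a power of $p$.
\end{proof}

We shall also use the following theorem of Borel and Tits \cite[Proposition 3.1]{BT71}.

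\begin{theorem}\label{BT}
Let $H$ be a connected reductive group over a field $k'$, and let $M\neq1$ be a subgroup of $H(k')$ contained in the unipotent radical of a parabolic $k'$-subgroup. Then the normalizer of $M$ in $H(k')$ is contained in a proper parabolic $k'$-subgroup.
\end{theorem}

\subsection{Proof of the main theorem}~\\
\textbf{Setting.} Let $\varphi\colon G\to G'$ be as in Theorem \ref{main}. Objects attached to $G'$ carry a prime. Put $V_n:=\varphi(U_n)$. By (G2),
\begin{equation}\label{filter}
\text{for each $g\in G'$ and each $n$ there is $n'$ with } gV_{n'}g^{-1}\le V_n.
\end{equation}

\noindent\textbf{Strategy of proof.}

\textsc{Step 1.} Ping-pong shows that each chamber of $\Delta'$ is fixed by $V_n$ for large $n$.

\textsc{Step 2.} Step 1, applied to $\varphi^{-1}$, implies that $\varphi(B)$ is bounded. A descent along the $V_n$ then shows that $\varphi(B)$ is the stabilizer of a chamber.

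\textsc{Step 3.} The actions on the panels give the field isomorphisms and the relation between $A$ and $A'$.

\textsc{Step 4.} If $k$ is infinite, we move $\overline\varphi(\overline T)$ to $\overline T'$ and recover the root groups as centralizers.

\begin{proposition}\label{step1}
Every finite set of chambers of $\Delta'$ is fixed pointwise by $V_n$ for large $n$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{pingpong} to $G'$. By \eqref{filter} there is $n$ with $fV_nf^{-1}\le V_1$ for all $f\in F$. For $g\in V_n$, the elements $fgf^{-1}g$ then lie in $V_1$, and so have translation length 0 by Lemma \ref{elliptic}. Hence $d(o,go)\le C_0$ for all $g\in V_n$, and $V_n$ is bounded.

Let $\mathcal R$ be the set of spherical residues which are stabilized by some $V_n$. We have just seen that it is non-empty. It is $G'$-invariant by \eqref{filter}, and it contains $\proj_RR'$ whenever it contains $R$ and $R'$. By Lemma \ref{projection}, a member of minimal rank is a chamber. So $\mathcal R$ contains all chambers.
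\end{proof}

\begin{proposition}\label{step2}
The group $\varphi(B)$ is conjugate to $B'$.
\end{proposition}

\begin{proof}
Proposition \ref{step1}, applied to $\varphi^{-1}$, shows that $\varphi(B)$ contains some $U'_n$. The derived group of $\varphi(B)$ lies in $\varphi(U)$. So $\varphi(B)$ is bounded, by Lemmas \ref{elliptic} and \ref{open}.

Let $R$ be a spherical residue of minimal rank which is stabilized by $\varphi(B)$. Assume for a contradiction that $R$ is not a chamber. Let $H$ be the adjoint $k'$-group with building $R$ provided by (G4).

\emph{Claim 1. For each positive root $\beta$, the image of $\varphi(U_{(\beta)})$ in $H(k')$ lies in the unipotent radical of a Borel $k'$-subgroup.}

An element of $B'$ which fixes three chambers in each panel $\Pi_i'$ lies in $B'^0$. By Proposition \ref{step1}, we therefore have $V_n\le B'^0$ for some $n$. By Lemma \ref{roots}(a) and (G3), a conjugate of $U_{(\beta)}$ lies in $U_n$. Hence $\varphi(U_{(\beta)})\le B'^0_d$ for some chamber $d$.

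This group also stabilizes $R$, so it fixes $e:=\proj_Rd$. By \eqref{two} it lies in $B'^0_e$, and the claim follows from (G4).

\emph{Claim 2. The group $\varphi(U)$ acts trivially on $R$.}

An element of $H(k')$ is trivial if it fixes an apartment of $R$ pointwise and also fixes a third chamber in each panel of one chamber of that apartment. This involves only finitely many chambers, so $V_n$ acts trivially on $R$ for large $n$.

If the claim fails, let $n$ be maximal such that the image $M$ of $V_n$ in $H(k')$ is non-trivial. By (G3), $M$ is the image of $\varphi(U_{(\beta_n)})$. By (G2), it is normalized by the image of $\varphi(B)$. Claim 1 and Theorem \ref{BT} then show that $\varphi(B)$ stabilizes a proper subresidue of $R$. This contradicts the choice of $R$.

By Lemma \ref{projection} there is $g\in G$ such that $R_1:=\proj_R(\varphi(g)R)$ is a proper subresidue of $R$. It is stabilized by $\varphi(B\cap gBg^{-1})$, and also by $\varphi(U)$ in view of Claim 2. By \eqref{two} it is stabilized by $\varphi(B)$, which is the desired contradiction.

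Thus $\varphi(B)\le B'_d$ for some chamber $d$. By symmetry, $\varphi^{-1}(B'_d)$ fixes a chamber of $\Delta$. It contains $B$, and $B$ fixes only one chamber. Hence $\varphi^{-1}(B_d')=B$.
\end{proof}

From now on we assume that $\varphi(B)=B'$. The $P_i$ are the minimal subgroups properly containing $B$, so after reindexing we have $\varphi(P_i)=P_i'$. Then
$$\psi\colon gB\mapsto\varphi(g)B'$$
is a $\varphi$-equivariant isomorphism of buildings. In particular the Coxeter matrices agree, and $\varphi$ induces $\overline\varphi$. This proves part (a) of Theorem \ref{main}. We now replace $G$, $G'$ and $\varphi$ by $\overline G_A(k)$, $\overline G_{A'}(k')$ and $\overline\varphi$.

\begin{proposition}\label{step3}
There are field isomorphisms $\zeta_i\colon k\to k'$ and elements $c_i\in k'^\times$, $d_i\in k'$ such that $\psi(t)=c_i\zeta_i(t)+d_i$ on $\Pi_i$. Moreover, $\zeta_j(t)^{a_{ij}}=\zeta_i(t)^{a'_{ij}}$ for all $t\in k^\times$.
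\end{proposition}

\begin{proof}
The translations form the largest nilpotent normal subgroup of the group which $\overline B$ induces on $\Pi_i$. So $\psi$ transports the translation group to the translation group. By equivariance, the same holds for its conjugates at the other points of $\Pi_i$.

Let $\zeta_i$ be the composite of $\psi|_{\Pi_i}$ with the affine map that makes it fix $0$ and $1$. Then $\zeta_i$ is additive. The map $t\mapsto-1/t$ is the unique product $v\circ(t\mapsto t+1)\circ v'$ which swaps $0$ and $\infty$, with $v,v'$ in the conjugate of the translation group fixing $0$. Hence $\zeta_i$ commutes with inversion. By Hua's theorem \cite{Hua}, it is a field isomorphism.

It follows that $\chi_i'\circ\varphi=\zeta_i\circ\chi_i$ on $\overline B$, and therefore $\varphi(\overline U)=\overline U'$. The group $\overline U^i$ is the kernel of the action of $\overline U$ on $\Pi_i$, so $\varphi(\overline U^i)=\overline U'^i$.

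Conjugating by an element of $\overline U'$, which does not change the $\zeta_i$, we may assume that all $d_i$ vanish. Then $\varphi$ maps $n_i\overline Un_i^{-1}$ to $n_i'\overline U'n_i'^{-1}$. Comparing the actions on $\Pi_i$ and $\Pi_i'$, we obtain
\begin{equation}\label{cong}
\varphi(x_{\pm i}(t))\in x'_{\pm i}(c_i^{\pm1}\zeta_i(t))\,\overline U'^i.
\end{equation}
Since $\overline U'^i$ is normal in $P_i'$, it follows that
$$\varphi(\alpha_i^\vee(t))\in n_i'(c_i\zeta_i(t))\,n_i'(c_i)^{-1}\,\overline U'^i=\alpha_i'^\vee(\zeta_i(t))\,\overline U'^i.$$
Applying $\chi_j'$ gives the required identity.
\end{proof}

This proves part (b).

\begin{proposition}\label{step4}
If $k$ is infinite, then $\varphi$ is standard after conjugation by an element of $\overline U'$.
\end{proposition}

\begin{proof}
The group $\varphi(\overline T)$ is a complement of $\overline U'$ in $\overline B'$. By Lemma \ref{torus}(a) we may assume that $\varphi(\overline T)=\overline T'$. The only chambers of $\Pi_i$ fixed by $\overline T$ are $0$ and $\infty$. So all $d_i$ vanish, and \eqref{cong} holds.

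As $\chi_i'\circ\varphi=\zeta_i\circ\chi_i$, we have $\varphi(S_i)=S_i'$. Lemma \ref{torus}(b) now gives $\varphi(U_{\pm\alpha_i})=U'_{\pm\alpha_i}$. These groups meet $\overline U'^i$ trivially, so \eqref{cong} becomes the formula in Theorem \ref{main}(c).

The groups $U_{\pm\alpha_i}$ generate a subgroup which is transitive on chambers. Hence this formula and the equality $\varphi(B)=B'$ determine $\psi$. They then determine $\varphi$, because $G'$ acts faithfully on $\Delta'$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor}]
Since the Coxeter matrices agree, $a_{ij}=0$ if and only if $a'_{ij}=0$. Let $i\neq j$ with $a_{ij}\neq0$.

Suppose first that $k$ is infinite, of characteristic exponent $p$. By Lemma \ref{frob}, $\zeta_i^{-1}\zeta_j=\Fr^r$ and $a'_{ij}=p^ra_{ij}$ for some $r\in\ZZ$. Exchanging $i$ and $j$ gives $a'_{ji}=p^{-r}a_{ji}$. As the diagram is connected, this yields the integers $r_i$.

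In case (i), no non-trivial power of $\Fr$ is an automorphism of $k$. In case (ii), $r\neq0$ is impossible since $a'_{ij}$ and $a'_{ji}$ are integers. So in both cases $\zeta_i=\zeta_j$ and $a_{ij}=a'_{ij}$.

In case (iii), let $|k|=p^e$ and write $\zeta_i^{-1}\zeta_j=\Fr^r$ with $0\le r<e$. Then $p^r|a_{ij}|\equiv|a'_{ij}|\pmod{p^e-1}$. Both sides lie between $1$ and $p^e-1$, so they are equal. As $|a'_{ij}|<p$, we get $r=0$.

It remains to compute $\Out(\overline G_A(k))$ in cases (i) and (ii). By construction of $\GG_A(k)$, the group
$$D\rtimes(\Aut(k)\times\Aut(A)),\qquad D=\Hom(Q,k^\times),$$
acts on $\overline G_A(k)$ and preserves $\overline B$ and $\overline T$. This action is faithful, as one sees on the groups $U_{\alpha_i}$. By Theorem \ref{main}(c) and the first part of the proof, every automorphism lies in this group up to an inner automorphism. By Lemma \ref{torus}(a), an inner automorphism which preserves $\overline B$ and $\overline T$ comes from $\overline T$.
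\end{proof}

\end{document}
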